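\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf All-Order Eikonal Amplitude in the Gravireggeon Model
at Large Momentum Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scattering amplitude generated by Kaluza-Klein gravireggeons is
evaluated to all orders in the eikonal, for an arbitrary Kaluza-Klein
spectrum. It is proved that a single complex impact parameter determines
the amplitude below, at and above the largest classical momentum
transfer, with an error bound that is uniform in the coupling. In this
region the amplitude has no zeros, its modulus strictly decreases, and
its phase strictly increases. Hence neither the Gaussian falloff nor the
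dominance of the real part, both known from the Born term, survives the
summation.
\end{abstract}

\section{Introduction}

Kisselev and Petrov~\cite{KP1,KP2} studied the scattering of particles
confined to a brane in a space-time with $d$ compact extra
dimensions~\cite{ADD}, with an eikonal given by the exchange of reggeized
Kaluza-Klein (KK) gravitons. In Ref.~\cite{KP2} they found that the real
part of the eikonal exceeds its imaginary part at small and at large
impact parameter $b$. They also found that both parts of the amplitude
decrease exponentially in $|t|=q^2$, the real part being the larger. The
amplitude was computed there to first order in the eikonal, for energies
up to the fundamental gravity scale.

Here we evaluate the amplitude of the same model \emph{to all orders in
the eikonal}, at any strength of the coupling. The number of extra
dimensions and their size are arbitrary, and the torus may be replaced by
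any compactification whose KK modes contribute with positive weights. The
main result is the asymptotic formula~\eqref{main}, together with its
error bound and the monotonicity statements that follow it.

Section~2 treats a single exchange. Section~3 gives the sum of all
exchanges and compares it with earlier work. Section~4 contains the
conclusions and the limitations of the result. The proofs are in
Appendices~A--D.

\section{One gravireggeon exchange ($\mathbf{N=1}$)}

A KK graviton of mass $m_n$ lies on the trajectory
$\alpha_n(t)=2+\alpha_g'(t-m_n^2)$. As in Ref.~\cite{KP2}, the cotangent
in the signature factor is replaced by its pole at $\alpha_n=2$. The Born
amplitude and the eikonal are then
\begin{align}
A^B(s,t)&=G_Ns^2\sum_n c_n
\Big[\frac{1}{m_n^2-t}+\frac{i\pi\alpha_g'}{2}\Big]e^{R_g^2(t-m_n^2)},
\label{born}\\
\chi(s,b)&=\frac{1}{4\pi s}\int_0^\infty k\,dk\,J_0(kb)\,A^B(s,-k^2),
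\end{align}
where $R_g^2=\alpha_g'\ln(s/s_0)$. We assume throughout that
$\ln(s/s_0)\geqslant2$, that $c_n>0$, and that
\begin{equation}
\Theta(\tau)=\sum_n c_n\,e^{-m_n^2\tau}
\end{equation}
is finite for $\tau>0$. For a torus of radius $R_c$ one has
$n\in\mathbb Z^d$, $c_n=1$ and $m_n=|n|/R_c$. In this section the
massless mode is left out, and $m_1>0$ is the lowest mass.

We write the propagator as an integral over a proper time
$\tau\geqslant R_g^2$, do the Gaussian integral over $k$, and put
$u=R_g^2/\tau$. This gives, exactly,
\begin{equation}
\chi(s,b)=g\Big[\int_0^1\frac{du}{u}\,\rho(u)\,e^{-u\zeta^2}
+i\eta\,e^{-\zeta^2}\Big],\qquad \zeta=\frac{b}{2R_g},
\label{chi}
\end{equation}
with
\begin{equation}
g=\frac{G_Ns}{8\pi}\,\Theta(R_g^2),\qquad
\eta=\frac{\pi}{2\ln(s/s_0)}<1,\qquad
\rho(u)=\frac{\Theta(R_g^2/u)}{\Theta(R_g^2)}.
\end{equation}
Let $\mu=-R_g^2\,\Theta'(R_g^2)/\Theta(R_g^2)$ be the mean value of
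$m_n^2R_g^2$. The proof of the main result uses only two properties of
the spectrum:
\begin{equation}
\rho\ \text{is nondecreasing},\qquad
e^{-\mu(1-u)/u}\leqslant\rho(u)\leqslant1 .
\label{rho}
\end{equation}
The lower bound is Jensen's inequality. For a torus with
$R_c/R_g\to\infty$, Poisson summation gives
\begin{equation}
\rho(u)\to u^{d/2},\qquad \mu\to\frac d2,\qquad
g\simeq\frac{G_Ds}{8\pi(4\pi R_g^2)^{d/2}},
\label{flat}
\end{equation}
where $G_D=G_N(2\pi R_c)^d$.

Equation~\eqref{chi} shows that $\re\chi/\im\chi$ increases with $b$.
Using \eqref{rho} and $u\geqslant e^{-(1-u)/u}$, we get for \emph{every}
real $b$
\begin{equation}
\frac{\re\chi(s,b)}{\im\chi(s,b)}\geqslant
\frac1\eta\int_0^1\frac{du}{u}\,\rho(u)\geqslant
\frac{2\ln(s/s_0)}{\pi(1+\mu)} .
\label{ratio}
\end{equation}

It also shows that $\re\chi$ is positive and decreasing. In the
limit~\eqref{flat} it falls as $b^{-d}$. At finite $R_c$ it eventually
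falls exponentially, because
$\Theta(\tau)\leqslant\Theta(R_g^2)e^{-m_1^2(\tau-R_g^2)}$ implies
$\re\chi\leqslant2g\,e^{m_1^2R_g^2}K_0(m_1b)$. The oscillating power tail
reported in Ref.~\cite{KP2} is therefore absent. It came from the kink
produced by joining two asymptotic forms of the KK sum.

The proper-time method is standard. The flat-space eikonal goes back to
Amati, Ciafaloni and Veneziano~\cite{ACV1}, and related computations can
be found in Refs.~\cite{GS,HZ,dRTWZ}. We need \eqref{chi} as the input
for the next section.

\section{Any number of exchanges ($\mathbf{N\geqslant1}$)}

The full amplitude is
\begin{equation}
A(s,t)=4\pi is\int_0^\infty b\,db\,J_0(qb)\big[1-e^{i\chi(s,b)}\big].
\label{amp}
\end{equation}
From now on the massless mode may be either omitted or kept.%
\footnote{If it is kept, $e^{-u\zeta^2}$ under the integral in
\eqref{chi} is replaced by $e^{-u\zeta^2}-1$. This removes the infinite
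constant Coulomb phase. The integral \eqref{amp} is then defined with a
factor $e^{-\epsilon b^2}$, $\epsilon\to+0$.}
Put
\begin{equation}
Q=qR_g,\qquad p=\frac Qg,\qquad \cL=\ln(s/s_0)+\mu+\ln(1+p).
\end{equation}
The classical momentum transfer $-\re\chi'(b)$ has a maximum, the rainbow
point. For a large torus it is reached at a value of $p$ of order one.
The eikonal is an entire function of $b$, and we consider it in the
domain
\begin{equation}
\mathcal D=\{\,b:\ \re b>0,\ \ \im b>0,\ \ \im b^2<4\pi R_g^2\,\}.
\end{equation}

\medskip\noindent
\textbf{Main result.} {\itshape For every $q>0$ the equation
\begin{equation}
\chi'(s,b)=-q,\qquad \chi'\equiv\partial\chi/\partial b,
\label{saddle}
\end{equation}
has exactly one root $b_*$ in $\mathcal D$. At this root $\im\chi''>0$,
and $\im b_*$ increases strictly from $0$ to $\infty$ with $q$.

There is an absolute constant $K$, and for every $p_0>0$ a constant
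$C(p_0)$, such that in the region
\begin{equation}
p\geqslant p_0,\qquad Q\geqslant C(p_0)\,\cL^K
\label{region}
\end{equation}
one has, with the principal value of the square root,
\begin{equation}
A(s,t)=-4\pi is\,\sqrt{\frac{b_*}{q\,\chi''(s,b_*)}}\;
e^{\,iqb_*+i\chi(s,b_*)}\,
\Big[1+\mathrm O\Big(\frac{\cL^K}{Q}\Big)\Big],
\label{main}
\end{equation}
\begin{equation}
\frac{\partial\ln A}{\partial q}
=ib_*\Big[1+\mathrm O\Big(\frac{\cL^K}{Q}\Big)\Big].
\label{logder}
\end{equation}
The constants in the error terms depend only on $p_0$. Throughout the
region \eqref{region}, $A\neq0$, $|A|$ strictly decreases with $q$, and
$\arg A$ strictly increases with $q$.}
\medskip

The region \eqref{region} contains the limit $q\to\infty$ at fixed
energy, however weak the coupling. It also contains the superplanckian
limit $s\to\infty$ at any fixed $p$, since $\mu=\mathrm O(\ln s)$ for a
fixed spectrum. As $p_0$ is arbitrary, the same formula holds on both
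sides of the rainbow point and at that point.

The proof moves the integration to the line $\im b=\im b_*$, as in the
saddle point method for probability densities~\cite{Daniels}. For a
density, positivity guarantees that the integrand is largest at the
saddle. There is no such positivity for $e^{i\chi}$, whose modulus can
have many local maxima on the line. Appendix~A proves that the root in
$\mathcal D$ is unique. Appendix~B proves that it gives the global
maximum on the line. Appendix~C bounds the error.

Far above the rainbow point the exponent $W=qb_*+\chi(s,b_*)$ becomes
elementary. Let $y=\im b_*/2R_g$. For $p\to\infty$ and bounded $\mu$,
uniformly in $\eta$ (Appendix~D),
\begin{align}
p&=y^{-1}e^{y^2}\sqrt{1+\eta^2y^4}\;\big[1+\mathrm O(y^{-2})\big],
\label{py}\\
\im W&=Q\,\big[2y-y^{-1}+\mathrm O(y^{-3})\big],
\label{imW}\\
\re W&=\re\chi(s,0)+\frac Qy
\Big[\frac\pi2+\arctan(\eta y^2)+\mathrm O(y^{-2})\Big].
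\label{reW}
\end{align}
Apart from a constant phase, the leading terms depend on the
compactification only through $g$. In particular,
$y^2=\ln p+\mathrm O(\ln\ln p)$, and at fixed $s$ and $q\to\infty$
\begin{equation}
\ln|A|=-2qR_g\sqrt{\ln p}\;[1+\mathrm o(1)],\qquad
\arg A=\frac{\pi qR_g}{\sqrt{\ln p}}\;[1+\mathrm o(1)].
\label{fixed}
\end{equation}
Thus the full amplitude eventually exceeds the Born term, which falls as
$e^{-q^2R_g^2}$, by an unbounded factor. Because the phase increases
without limit, $\re A$ and $\im A$ have infinitely many zeros, which
interlace in the region \eqref{region}. Each has
$[1+\mathrm o(1)]\,qR_g/\sqrt{\ln p}$ zeros there up to momentum transfer
$q$. The dominance of the real part holds for the eikonal,
Eq.~\eqref{ratio}, but not for the amplitude.

Let us compare this with what was known. For non-reggeized gravitons,
Giudice, Rattazzi and Wells~\cite{GRW} evaluated \eqref{amp} at a real
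stationary point and found $|A|\propto q^{-(d+2)/(d+1)}$. Formally
inserting $\chi\propto b^{-d}$ in \eqref{main} gives the same law.
Approximations to \eqref{amp} for a moderately small eikonal were given
in Ref.~\cite{K15}.

In string theory, Amati, Ciafaloni and Veneziano~\cite{ACV1,ACV2} found
the maximal deflection angle and estimated the exponential suppression
beyond it. Their estimate agrees with the resummation of Mende and
Ooguri~\cite{MO}; see Refs.~\cite{Ven,DHRV} for later accounts. The use
of a complex impact parameter, and an exponent of the type
$q\sqrt{\ln q}$, are familiar from that work and from multi-Pomeron
exchange~\cite{AD}. We do not claim them as new. What is new, to our
knowledge, is the proof that one specified saddle dominates at every
$p\geqslant p_0$ and for every KK spectrum, the uniform error bound, and
the monotonicity of $|A|$ and $\arg A$.

These properties do not follow from a local saddle point calculation. For
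a purely absorptive Gaussian eikonal, the saddles $b_*$ and $-\bar b_*$
have equal weight. Their interference produces the oscillations predicted
for hadrons by Anselm and Dyatlov~\cite{AD}. For a purely real eikonal,
two real saddles interfere below the rainbow point and merge at it. In
the gravireggeon model the graviton pole removes the first degeneracy,
Eq.~\eqref{B3}, and absorption removes the second, Eq.~\eqref{Lprime}.

\section{Conclusions}

We have summed all gravireggeon exchanges at large momentum transfer, for
an arbitrary compactification. The amplitude is given by one complex
impact parameter, with a relative error of order $1/(qR_g)$ up to powers
of $\cL$. In the region \eqref{region} the differential cross section has
neither diffraction dips nor rainbow oscillations, while the real and
imaginary parts of the amplitude oscillate.

The result has three limitations. The constants $K$ and $C(p_0)$ are not
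evaluated. The limit $p\to0$ is not covered. Finally, the statements
concern the model defined by \eqref{born} and \eqref{amp}, which omits
tidal excitation, radiation and black hole formation, so the limit
$q\to\infty$ at fixed $s$ is a formal one.

It is the uniformity of \eqref{main} that makes it applicable at physical
angles. Take a large torus, $s_0=1/\alpha_g'$ and
$G_D=g_s^2(\alpha_g')^{1+d/2}$. Let $g_s\to0$ with $\alpha_g's=g_s^{-3}$,
an energy inside the superplanckian window of Ref.~\cite{Ven}, and let
$p\geqslant p_0$ with $\ln(1+p)\ll\ln(s/s_0)$. Up to logarithms, the
scattering angle is then $p\,g_s^{1/2}$ and the error in \eqref{main} is
$g_s/p$. Both tend to zero.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

In this Appendix we locate the saddle point. Put $\zeta=x+iy$ with $y>0$,
and
\[
\zeta^2=X+i\theta,\qquad X=x^2-y^2,\qquad \theta=2xy,\qquad
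x_\pi=\pi/(2y).
\]
The domain $\mathcal D$ is $0<x<x_\pi$, that is, $0<\theta<\pi$.
Equation \eqref{saddle} reads $\phi(\zeta)=p$, where
\begin{equation}
\phi=-\frac{1}{2g}\frac{d\chi}{d\zeta}
=\zeta e^{-\zeta^2}(P+i\eta),\qquad
P=\int_0^1\rho(1-v)\,e^{v\zeta^2}dv .
\label{phi}
\end{equation}
Since $\rho,\eta\leqslant1$, and $X\geqslant\frac35|\zeta|^2$ for
$|y|\leqslant|x|/2$, we have
\begin{equation}
|\phi|\leqslant2|\zeta|e^{y^2}\ \ \text{everywhere},\qquad
|\phi|\leqslant4/|\zeta|\ \ \text{for } |y|\leqslant|x|/2 .
\label{phib}
\end{equation}
On a line of fixed $y$, $|e^{i\chi}|=e^{gH(x)}$, where
\begin{equation}
H(x)=\int_0^1\rho(u)\,e^{-uX}S_u(\theta)\,du-\eta\,e^{-X}\cos\theta,
\qquad S_u(\theta)=\frac{\sin u\theta}{u}.
\label{H}
\end{equation}
With $\psi=\zeta P$, we have for $0<\theta<\pi$
\begin{align}
H'(x)&=2\im\phi=-2e^{-X}\sin\theta\;\Lambda(x),
\label{Hprime}\\
\Lambda&=\Lambda_0-\eta\,(y+x\cot\theta),\qquad
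\Lambda_0=\re\psi-\cot\theta\,\im\psi .
\nonumber
\end{align}

We claim that $\Lambda_0$ is nondecreasing in $x$, that is,
\begin{equation}
E\equiv\sin^2\!\theta\;\Lambda_0'
=2y\im\psi-\sin\theta\,\im(e^{-i\theta}\psi')\geqslant0 .
\end{equation}
The quantity $E$ is linear in $\rho$, and a nonnegative nondecreasing
function is a positive superposition of steps. So it is enough to take
$\rho=1$ on $[1-\ell,1]$ and $\rho=0$ elsewhere, with $0<\ell\leqslant1$.
Then $\psi=(e^{\ell\zeta^2}-1)/\zeta$ and $\psi'=2\ell e^{\ell\zeta^2}-P$.
Hence
\begin{equation}
E=\int_0^\ell e^{vX}j(v)\,dv
+2\ell\,e^{\ell X}\sin\theta\,\sin\big((1-\ell)\theta\big),
\label{E}
\end{equation}
where
\begin{align*}
j(v)&=2y^2\cos v\theta+\theta\sin v\theta
-\sin\theta\,\sin\big((1-v)\theta\big)
=j_1\cos v\theta+j_2\sin v\theta,\\
j_1&=2y^2-\sin^2\theta,\qquad j_2=\theta+\sin\theta\cos\theta>0 .
\end{align*}
The last term in \eqref{E} is nonnegative.

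Suppose $j_1\geqslant0$. On $(0,\pi/\theta)$ the function $j$ is first
positive and changes sign at most once. So the integral in \eqref{E} is
nonnegative if the integral up to $\pi/\theta$ is. The latter equals
$(1+e^{\pi X/\theta})|\zeta|^{-4}(\theta j_2-Xj_1)$. Since
$Xj_1\leqslant2x^2y^2=\theta^2/2$,
\[
\theta j_2-Xj_1\geqslant\tfrac12\theta\,(\theta+\sin2\theta)>0 .
\]

Suppose $j_1<0$. Then $2y^2<\sin^2\theta<\theta=2xy$, so $X>0$. Now $j$
changes sign once, from minus to plus, at some $v_0$. With
$v_1=\min(v_0,\ell)$ we have $(e^{vX}-e^{v_1X})j(v)\geqslant0$ on
$[0,\ell]$. Therefore
\[
e^{-v_1X}E\geqslant\int_0^\ell j\,dv
+2\ell\sin\theta\,\sin\big((1-\ell)\theta\big).
\]
In the first form of $j$, we drop $2y^2\cos v\theta$, whose integral is
positive, and replace $\theta\sin v\theta$ by $\sin\theta\sin v\theta$.
With $\alpha=(1-\ell)\theta$ and $\beta=\ell\theta$ this gives
\[
e^{-v_1X}E\geqslant\frac{\sin\theta}{\theta}
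\big[(1-\cos\alpha)(1-\cos\beta)+(2\beta-\sin\beta)\sin\alpha\big]
\geqslant0 .
\]
The claim is proved.

All Taylor coefficients of $1-\theta\cot\theta=\theta^2/3+\dots$ are
nonnegative, so
\begin{equation}
\Lambda'(x)\geqslant-\eta\,\frac{d}{d\theta}(\theta\cot\theta)
\geqslant\tfrac23\,\eta\,\theta>0 .
\label{Lprime}
\end{equation}
At the ends of the interval,
\begin{equation}
H'(0)=2y\int_0^1\rho\,e^{uy^2}du>0,\qquad
H'(x_\pi)\leqslant-2\eta\,x_\pi\,e^{y^2-x_\pi^2}<0 .
\label{ends}
\end{equation}
The second relation follows from \eqref{Hprime} as $\theta\to\pi$,
because $\Lambda_0$ stays bounded below. Thus $\im\phi$ has exactly one
zero $x_*(y)$ in $(0,x_\pi)$. The function $H$ increases on $[0,x_*]$ and
decreases on $[x_*,x_\pi]$. At $\zeta_*=x_*+iy$ we have
$2\im\phi'=H''<0$, which means $\im\chi''>0$, since
$g\phi'=-2R_g^2\chi''$.

By the implicit function theorem $x_*(y)$ is smooth. The real function
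$p(y)=\phi(\zeta_*)$ obeys $d\zeta_*=dp/\phi'$, and hence
\[
dp/dy=-|\phi'|^2/\im\phi'>0 .
\]
As $y\to0$, the only possible limit points of $x_*$ are $0$ and $\infty$,
because $\im\phi(x)=\eta xe^{-x^2}$ on the real axis. By \eqref{phib},
$p(y)\to0$. In $\mathcal D$ we have $\im P\geqslant0$, so that
\begin{equation}
p\geqslant\eta\,|\zeta_*|\,e^{y^2-x_*^2}.
\label{plow}
\end{equation}
This tends to infinity with $y$, because $x_*<x_\pi$. Therefore $p(y)$ is
an increasing bijection of $(0,\infty)$ onto itself. This proves the
first part of the main result.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

Here we show that $H_*=H(x_*)$ is the maximum of $H$ on the whole real
line. Note that $H_*>H(x_\pi)>0$. Three ranges of $\theta$ remain.

\medskip\noindent
\emph{1. The range $\pi\leqslant\theta\leqslant3\pi/2$.} The integral in
\eqref{H} equals
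\[
\int_0^\theta\rho(r/\theta)\,e^{-rX/\theta}\,\frac{\sin r}{r}\,dr .
\]
The part with $r>\pi$ is nonpositive. In the rest, both $\rho(r/\theta)$
and $e^{-rX/\theta}$ are nonincreasing in $x$, since
$2X/\theta=x/y-y/x$. The last term of \eqref{H} is also largest at
$\theta=\pi$. Hence
\begin{equation}
H(x)\leqslant H(x_\pi).
\label{B1}
\end{equation}

\medskip\noindent
\emph{2. The range $-3\pi/2\leqslant\theta\leqslant0$.} Let
$\tilde x\in[0,x_\pi]$ be the point with $\cos\tilde\theta=\cos\theta$.
If $\theta\geqslant-\pi$, then $\tilde x=-x$ and
$S_u(\theta)=-S_u(\tilde\theta)$. Otherwise
$\tilde\theta=\theta+2\pi\geqslant\pi/2$,
$X=\tilde X+\pi(\pi-\tilde\theta)/y^2$, and
\[
S_u(\tilde\theta)-S_u(\theta)
=2S_u(\pi)\cos\big(u(\pi-\tilde\theta)\big)\geqslant0 .
\]
In both cases the last term of \eqref{H} is at least as large at
$\tilde x$ as at $x$. Since $S_u(\tilde\theta)\geqslant\sin\tilde\theta$,
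\begin{equation}
H(\tilde x)-H(x)\geqslant\sin\tilde\theta\int_0^1\rho\,e^{-u\tilde X}
\big[1-e^{-u\pi(\pi-\tilde\theta)/y^2}\big]du\geqslant0 .
\label{B3}
\end{equation}

\medskip\noindent
\emph{3. The range $T\equiv|\theta|\geqslant3\pi/2$.} We prove that
\begin{equation}
H(x)\leqslant\Big[1-\frac{\min(1,x^2)}{100}\Big]H_* .
\label{B4}
\end{equation}

\emph{3a. Let $|x|\geqslant1$.} The sine integral is concave on
$[0,\pi]$. Its maximum is $\sigma=\Si(\pi)=1.851\ldots$, and its minimum
on $[\pi,\infty)$ is $\Si(2\pi)=1.418\ldots>3\sigma/4$. For
$0\leqslant a\leqslant a'\leqslant1$ put
\[
G(a,a')=\int_a^{a'}S_u(\theta)\,du=\pm\big[\Si(a'T)-\Si(aT)\big].
\]
Then
\begin{equation}
|G(a,a')|\leqslant\min\{\,T(a'-a),\ \sigma(1-a)\,\}.
\label{G}
\end{equation}
The first bound follows from $|S_u|\leqslant T$. For $a\geqslant3/4$ the
second follows from $|S_u|\leqslant4/3$. For $a\leqslant3/4$ it follows
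from $\Si(aT)\geqslant a\sigma$ and $\Si(aT)-\Si(a'T)<\sigma/4$.

Put $\lambda=1$ if $X\leqslant0$, and $\lambda=\sigma/T$ if $X>0$. Then
\begin{equation}
\int_0^1\rho\,e^{-uX}S_u(\theta)\,du\leqslant
\sigma\int_0^1\rho\,e^{-\lambda uX}du .
\label{B6}
\end{equation}
For $X\leqslant0$ this follows from \eqref{G}, because $\rho\,e^{-uX}$ is
a positive superposition of steps. For $X>0$ it is enough to take for
$\rho$ the step at $u=a$. The left side is then
\begin{align*}
&e^{-aX}\int_0^\infty e^{-r}\,G\big(a,\min(1,a+r/X)\big)\,dr\\
&\quad\leqslant\sigma e^{-aX}\int_0^\infty e^{-r}
\min\Big(\frac{r}{\lambda X},1-a\Big)dr
=\sigma e^{-aX}\int_a^1e^{-\lambda(u-a)X}du ,
\end{align*}
and \eqref{B6} follows since $\lambda<1$.

We compare $x$ with the point $x_1=1/y$, where $\theta_1=2$ and
$X_1=4x^2/T^2-y^2$. If $X\leqslant0$, then
$\lambda X-X_1=x^2(1-4/T^2)>0.8$. If $X>0$, then
\[
\lambda X-X_1=(\lambda-4/T^2)x^2+(1-\lambda)y^2
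\geqslant\sqrt{(\sigma T-4)(1-\sigma/T)}>0.8 .
\]
The function $e^{0.8u}S_u(2)$ is log-concave on $[0,1]$, with end values
$2$ and $2.02\ldots$, so it is at least $2$. Thus
$e^{-uX_1}S_u(2)\geqslant2e^{-\lambda uX}$. By \eqref{B6}, the integral
in $H(x)$ is at most $\sigma/2<0.95$ times the integral in $H(x_1)$.

The last term of $H(x)$ is positive only if $T>5\pi/2$. Then
$X-X_1>0.935$, and $e^{-0.935}<0.95\,|\cos2|$. Altogether
$H(x)\leqslant0.95\,H(x_1)$, which gives \eqref{B4}.

\smallskip
For $|x|\leqslant1$ we have $y^2=T^2/4x^2\geqslant T^2/4$. Put
\[
w=-X\geqslant y^2-1,\qquad v=1-u,\qquad Z=\int_0^1\rho\,e^{uw}du,
\]
and let $\langle\cdot\rangle$ be the average with weight
$\rho\,e^{uw}/Z$. As a function of $v\geqslant0$, this weight is
$e^{-vw}$ times a nonincreasing factor. Hence
\begin{equation}
\langle v\rangle\leqslant1/w,\qquad\langle v^2\rangle\leqslant2/w^2 .
\label{mom}
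\end{equation}
The value of $H$ at $\theta=\pi/2$ is
\[
H_1=Z\big\langle e^{u\Delta_1}S_u(\pi/2)\big\rangle\leqslant H_*,\qquad
\Delta_1=x^2\big(1-\pi^2/4T^2\big)\geqslant\tfrac89x^2 ,
\]
where $1\leqslant S_u(\pi/2)\leqslant\pi/2$.

\smallskip
\emph{3b. Let $|x|\leqslant1$ and $\cos\theta\geqslant0$.} The last term
of \eqref{H} is nonpositive, and
\[
S_u(\theta)\leqslant\min(T,1/u)\leqslant S_u(\pi/2)+\pi^2Tv^2/8 .
\]
For $u\geqslant1/T$ this is because
$1/u-S_u(\pi/2)=[1-\cos(\pi v/2)]/u$. For smaller $u$ it holds because
the right side decreases with $u$. By \eqref{mom},
\[
H_1-H(x)\geqslant Z\Big[\Delta_1\Big(1-\frac1w\Big)
-\frac{\pi^2T}{4w^2}\Big].
\]
Here $w>4.55$ and $w>0.81y^2$. So the first term in the brackets exceeds
$0.69x^2$, and the second is below $4\pi^2x^4/(0.81^2\,T^3)<0.58x^2$.
Since $H_1\leqslant\pi eZ/2<4.3Z$, we obtain \eqref{B4}.

\smallskip
\emph{3c. Let $|x|\leqslant1$ and $\cos\theta<0$.} Now $T>5\pi/2$ and
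$w>14.4$. Write $T=2\pi k\pm\tilde\theta$ with an integer $k$ and
$\pi/2<\tilde\theta\leqslant\pi$. The minus sign requires $k\geqslant2$.
Let $\tilde x=\tilde\theta/2y$. Then
\[
\Delta\equiv x^2-\tilde x^2=\frac{\pi k(\pi k\pm\tilde\theta)}{y^2}
\geqslant\frac{\pi^2k}{y^2},\qquad
0.84\,x^2\leqslant\Delta\leqslant\Delta_1\leqslant1 .
\]
From $|\sin\pi ku|\leqslant k\sin\pi u\leqslant4kuv$ we get
$S_u(\theta)\leqslant S_u(\tilde\theta)+8kv$. Also
$0\leqslant S_u(\tilde\theta)\leqslant\min(\pi,1/u)\leqslant1+\pi v$.
The terms with $\eta$ cancel in the following difference:
\begin{align*}
H(x)-e^{-\Delta}H(\tilde x)
&\leqslant Z\big\langle8kv+(1-e^{-v\Delta})S_u(\tilde\theta)\big\rangle\\
&\leqslant Z\Delta\Big[\frac{8}{\pi^2}\,\frac{w+1}{w}+\frac1w
+\frac{2\pi}{w^2}\Big]<0.97\,Z\Delta .
\end{align*}
Since $\langle u\rangle>1/2$, Jensen's inequality gives
$H_1\geqslant Ze^{\Delta/2}$, and so
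$Z\Delta\leqslant(1-e^{-\Delta})H_1$. Therefore
$H(x)\leqslant[1-0.03(1-e^{-\Delta})]H_*$. As
$1-e^{-\Delta}\geqslant\Delta/2\geqslant0.42x^2$, the proof of \eqref{B4}
is complete.

\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}
\section*{Appendix C}

In this Appendix we derive \eqref{main} and \eqref{logder}. Let
$p\geqslant p_0$, and fix $y$ by $\phi(\zeta_*)=p$. The letter $C$
denotes constants that depend only on $p_0$. We write
$U\lesssim V$ if $U\leqslant C\cL^kV$ with an absolute constant $k$. For
example, $\eta\gtrsim1$.

\medskip\noindent
\emph{1. Position of the saddle.} If $x_*\geqslant2y$, then
$x_*\leqslant4/p_0$ by \eqref{phib}. Otherwise $x_*^2<2x_*y<\pi$. So
$x_*\leqslant C$. By \eqref{phib}, also
$|\zeta_*|\geqslant c_0\equiv\min(1,p_0/2e)$. Now \eqref{plow} and
\eqref{phib} give
\begin{equation}
y^2\leqslant C\cL,\qquad p\lesssim e^{y^2}\lesssim p .
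\end{equation}
If $y\leqslant c_0/2$, then $x_*\geqslant c_0/2$ and
\[
\eta\,x_*e^{-x_*^2}=\im\big[\phi(x_*)-\phi(\zeta_*)\big]\leqslant Cy .
\]
Hence $y\gtrsim1$ in all cases. For $1-1/\cL\leqslant u\leqslant1$,
Eq.~\eqref{rho} gives
\begin{equation}
u\geqslant1/2,\qquad \rho(u)\geqslant e^{-2},\qquad e^{uy^2}\gtrsim p .
\label{near1}
\end{equation}

Put $x_\infty=2y+x_*+1+20/p_0\lesssim1$. Cauchy's inequality on discs of
radius $1/(1+y)$, together with \eqref{phib}, gives
\begin{equation}
|\phi^{(n)}(x+iy)|\lesssim p\qquad
(|x|\leqslant x_\infty,\ \ 0\leqslant n\leqslant3).
\label{der}
\end{equation}
In particular $|H''|\lesssim p$ there. By \eqref{ends} and \eqref{near1},
$H'(0)\gtrsim p$, so $x_*\gtrsim1$. If $x_\pi\leqslant x_*+1$, then
\eqref{ends} also gives $-H'(x_\pi)\gtrsim p$. So $x_\pi-x_*\gtrsim1$ in
all cases.

\medskip\noindent
\emph{2. Decrease of $H$ away from the saddle.} Let
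$\varepsilon=\frac12\min(1,x_*,x_\pi-x_*)\gtrsim1$ and
$I=[x_*-\varepsilon,x_*+\varepsilon]$. On $I$ both $\theta$ and
$\pi-\theta$ are at least $2y\varepsilon\gtrsim1$, and $e^{-X}\gtrsim p$.
By \eqref{Hprime} and \eqref{Lprime},
$H_*-H(x)\gtrsim p\,(x-x_*)^2$ on $I$.

By monotonicity, $H_*-H\gtrsim p$ on the rest of $[0,x_\pi]$. In
particular $H_*\gtrsim p$. The same bound $H_*-H\gtrsim p$ holds in the
three ranges of Appendix~B:
\begin{itemize}
\item In the first range it follows from \eqref{B1}.
\item In the second range it follows from $H(x)\leqslant H(\tilde x)$ if
$\tilde x\notin I$. If $\tilde x\in I$, the middle expression in
\eqref{B3} is $\gtrsim p$ by \eqref{near1}.
\item In the third range it follows from \eqref{B4}, since
$|x|\geqslant3\pi/4y\gtrsim1$.
\end{itemize}
As $x_\infty\lesssim1$, there is $\kappa\gtrsim1$ such that
\begin{equation}
H_*-H(x)\geqslant\kappa\,p\,(x-x_*)^2\qquad(|x|\leqslant x_\infty).
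\label{quad}
\end{equation}

\medskip\noindent
\emph{3. The contour.} The eikonal is even in $\zeta$, and
$2J_0(z)=H_0^{(1)}(z)-H_0^{(1)}(e^{i\pi}z)$. So \eqref{amp} becomes
\[
A=8\pi isR_g^2\int_{-\infty+i0}^{\infty+i0}
\zeta\,H_0^{(1)}(2Q\zeta)\,(1-e^{i\chi})\,d\zeta .
\]
For fixed $\nu$, uniformly in $0\leqslant\arg z\leqslant\pi$ and
$|z|\geqslant1$ (Ref.~\cite{Watson}, \S7.2),
\begin{equation}
H_\nu^{(1)}(z)=\sqrt{2/\pi z}\;e^{i(z-\pi\nu/2-\pi/4)}
\big[1+\mathrm O(1/|z|)\big].
\label{hankel}
\end{equation}
Let the contour $\Gamma$ consist of the segment $\im\zeta=y$,
$|x|\leqslant x_\infty$, and the two rays
$\zeta=\pm x_\infty+iy+(\pm2+i)r$, $r\geqslant0$.

The rays lie in the sectors $|\im\zeta|\leqslant|\re\zeta|/2$. There
$e^{i\chi}$ grows at most as a power, by \eqref{phib}. We may therefore
insert $e^{-\epsilon\zeta^2}$, move the contour to $\Gamma$, and let
$\epsilon\to0$ by dominated convergence. The term without $e^{i\chi}$
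vanishes when $\Gamma$ is closed upwards. Thus
\begin{equation}
A=-8\pi isR_g^2\int_\Gamma\zeta\,H_0^{(1)}(2Q\zeta)\,e^{i\chi}\,d\zeta .
\label{AG}
\end{equation}
On $\Gamma$ we have $|\zeta|\geqslant y\gtrsim1$. We take the constants
in \eqref{region} so large that $Q\geqslant1$ and $2Qy\geqslant1$. With
$\xi=\zeta-\zeta_*$, Eq.~\eqref{hankel} gives
\begin{equation}
A=-\frac{8\pi isR_g^2\,e^{iW-i\pi/4}}{\sqrt{\pi Q}}
\int_\Gamma\zeta^{1/2}(1+\delta)\,e^{Qf(\xi)}\,d\zeta,
\label{AL}
\end{equation}
where $|\delta|\lesssim1/Q$, $f(0)=0$ and $f'=2i(1-\phi/p)$.

\medskip\noindent
\emph{4. The integral.} On the segment, $\re f\leqslant-\kappa\xi^2$ by
\eqref{quad}, and $|\xi|\geqslant1$ at its ends. On the rays
$|\phi|\leqslant p/5$, so $d\re f/dr\leqslant-2+2/\sqrt5<-1$. The rays
therefore contribute $\lesssim e^{-\kappa Q}\lesssim Q^{-3/2}$ to the
integral in \eqref{AL}.

On the segment write $f=f_2\xi^2+f_3\xi^3+f_4(\xi)\xi^4$. Here
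$f_2=-i\phi'(\zeta_*)/p$ and $\re f_2\leqslant-\kappa$, while
$|f_2|,|f_3|,|f_4|\lesssim1$ by \eqref{der}. We apply
\[
|e^{z}-e^{z_0}(1+z-z_0)|\leqslant
\tfrac12|z-z_0|^2\max(|e^z|,|e^{z_0}|)
\]
with $z=Qf$ and $z_0=Qf_2\xi^2$. The integrand then equals
\[
\zeta_*^{1/2}\,e^{Qf_2\xi^2}
\Big[1+\frac{\xi}{2\zeta_*}+Qf_3\xi^3\Big]
\]
up to an error
$\lesssim(Q^{-1}+\xi^2+Q\xi^4+Q^2\xi^6)\,e^{-\kappa Q\xi^2}$. The
integral of this error is $\lesssim Q^{-3/2}$. So is the change made by
extending the displayed expression to all real $\xi$, after which its odd
terms integrate to zero. What remains is
\[
\zeta_*^{1/2}\sqrt{\frac{\pi}{ig\,\phi'(\zeta_*)}},
\]
and its modulus is $\gtrsim Q^{-1/2}$. The relative error is therefore
$\lesssim1/Q$. Substituting $\zeta_*=b_*/2R_g$ and
$g\phi'=-2R_g^2\chi''$ in \eqref{AL}, we obtain \eqref{main}.

Differentiating \eqref{AG} with respect to $q$ replaces $H_0^{(1)}(qb)$
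by $-bH_1^{(1)}(qb)$. By \eqref{hankel}, this inserts the factor $ib$ in
\eqref{AL}, with a new $\delta$ of the same size. The same estimate then
gives \eqref{logder}.

Finally, $x_*/|\zeta_*|\gtrsim1$ and $y/|\zeta_*|\gtrsim1$. We enlarge
$K$ and $C(p_0)$ so that in the region \eqref{region} both relative
errors are smaller than these two ratios. Then $A\neq0$,
$\re\partial_q\ln A<0$ and $\im\partial_q\ln A>0$. This completes the
proof of the main result.

\setcounter{equation}{0}
\renewcommand{\theequation}{D.\arabic{equation}}
\section*{Appendix D}

To obtain \eqref{py}--\eqref{reW}, let $p\to\infty$ with $\mu$ bounded.
By \eqref{phib}, $y\to\infty$ uniformly in $\eta$. With
$\theta_*=2x_*y\in(0,\pi)$ we have
\[
\zeta_*=iy+\theta_*/2y,\qquad
\zeta_*^2=-y^2+i\theta_*+\mathrm O(y^{-2}).
\]
From \eqref{rho}, $0\leqslant1-\rho(1-v)\leqslant(1+\mu)v$. Hence
$P=y^{-2}+\mathrm O(y^{-4})$, and $\phi(\zeta_*)=p$ becomes
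\begin{equation}
p=\frac iy\,(1+i\eta y^2)\,e^{y^2-i\theta_*}\big[1+\mathrm O(y^{-2})\big].
\end{equation}
The modulus of this equation is \eqref{py}. Its phase gives
\[
\theta_*=\pi/2+\arctan(\eta y^2)+\mathrm O(y^{-2}).
\]

Next consider $\int_0^1\rho\,(e^{-u\zeta_*^2}-1)\,du/u$. The interval
$u<1/2$ contributes $\mathrm O(y^2e^{y^2/2})$. For $u>1/2$ the term $-1$
contributes $\mathrm O(1)$, and $1/u=1+\mathrm O(1-u)$. Therefore
\begin{align}
\chi(s,b_*)-\re\chi(s,0)
&=g\,e^{-\zeta_*^2}\big[P+i\eta+\mathrm O(y^{-4})\big]\nonumber\\
&=\frac{Q}{\zeta_*}\big[1+\mathrm O(y^{-2})\big]
=-\frac{iQ}{y}+\mathrm O\Big(\frac{Q}{y^3}\Big).
\end{align}
Adding $qb_*=2iQy+Q\theta_*/y$ gives \eqref{imW} and \eqref{reW}.

At fixed $s$ we have $\eta y^2\to\infty$. The prefactor in \eqref{main}
has a bounded phase, and by the bounds on $f_2$ in Appendix~C the
logarithm of its modulus is $\mathrm O(\ln Q)$. This proves
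\eqref{fixed}.

\end{document}
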